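\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shK}{\mathscr{K}}
\newcommand{\shQ}{\mathscr{Q}}
\newcommand{\shR}{\mathscr{R}}
\newcommand{\shT}{\mathscr{T}}
\newcommand{\Xt}{\tilde X}
\newcommand{\Yt}{\tilde Y}
\newcommand{\ft}{\tilde f}
\DeclareMathOperator{\Sym}{Sym}
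\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Logarithmic forms on base spaces of families]{Logarithmic forms of every degree on base spaces of families with maximal variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popa and Schnell proved that the base $X\setminus D$ of a smooth family with maximal variation, whose fibers have good minimal models, is of log general type. We extend this from top forms to forms of every degree: all the bundles $\Omega^p_X(\log D)\otimes\omega_X(D)^{\otimes c}$ are big in the sense of Viehweg. The constant $c$ is explicit, and polynomial in $\dim X$ for fibers of a given dimension. For fibers of small dimension we also obtain results without the twist. In particular, we answer the weak positivity question of Viehweg and Zuo for families of surfaces with $P_2\le 1$.
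\end{abstract}

\maketitle

\section{Introduction}

\subsection{Families of varieties}

The theorem of Popa and Schnell \cite[Theorem A]{PS} concerns the determinant of the logarithmic cotangent bundle of the base of a family with maximal variation. Our purpose is to prove, under the same hypotheses, a positivity theorem for the bundle itself and for all its exterior powers. We work over $\CC$. The words \emph{big} and \emph{weakly positive} have Viehweg's meaning, which is recalled in \S\ref{scn:WP}.

\begin{introtheorem}\label{thm:A}
Let $f\colon Y\to X$ be an algebraic fiber space of smooth projective varieties, smooth outside a simple normal crossing divisor $D\subseteq X$. Let $F$ be a general fiber, $n=\dim F$ and $d=\dim X$. Suppose that $\Var(f)=d$ and that the geometric generic fiber has a good minimal model. Put
\[
 c=\sum_{k=2}^{n}\min\Bigl\{\tbinom{d+k-1}{d},\; k\cdot h^k\bigl(F,\textstyle\bigwedge^kT_F\bigr)\Bigr\}\;\le\;\tbinom{d+n}{d+1}-1 .
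\]
Then the vector bundle $\Omega^p_X(\log D)\otimes\omega_X(D)^{\otimes c}$ is big for every $1\le p\le d$.
\end{introtheorem}

The case $p=d$ is the theorem of Popa and Schnell. For families of curves $c=0$, and for families of surfaces $c=\min\{d+1,\,2P_2(F)\}$, where $P_2(F)=h^0(F,\omega_F^{\otimes 2})$.

Note that the same twist works for all $p$. Hence there is a dense Zariski open subset of $X$ with the following property: for every nonconstant map $\nu\colon C\to X$ from a smooth projective curve that meets it, every subbundle of $\nu^*T_X(-\log D)$ has degree at most $c\cdot\deg\nu^*\omega_X(D)$.

The next two results have no twist. A vector bundle is called \emph{L-big} if some symmetric power of it contains an ample line bundle, or equivalently if its tautological line bundle is big.

\begin{introtheorem}\label{thm:B}
In the situation of Theorem~\ref{thm:A}, let $1\le p\le d$ and assume that $(p-1)(n-1)\le 2$. Then $\Omega^p_X(\log D)$ is L-big.
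\end{introtheorem}

The new cases are $2$-forms for families of surfaces and threefolds, and $3$-forms for families of surfaces.

\begin{introtheorem}\label{thm:C}
In the situation of Theorem~\ref{thm:A}, assume that $F$ is a surface with $P_2(F)\le 1$. Then $\Omega^1_X(\log D)$ is weakly positive, and $\Omega^p_X(\log D)$ is big for every $2\le p\le d$.
\end{introtheorem}

This applies to all families of Dolgachev surfaces, which have $P_2=1$ by the canonical bundle formula. These surfaces are simply connected and have $p_g=0$, so the period map of such a family is constant.

The range $p\ge2$ in Theorem~\ref{thm:C} is sharp. For the product of two nonisotrivial families of elliptic curves, $\Omega^1_X(\log D)$ has a quotient pulled back from a curve, so it is not big.

\subsection{Previous results}

The theorem of \cite{PS} rests on work of Viehweg--Zuo \cite{VZ} and Campana--P\u{a}un \cite{CP}. It has since been extended to families of pairs \cite{WW}, to families with arbitrary variation \cite{Taji,OAI}, and to Deligne--Mumford stacks \cite{CZ}. Deng \cite{Deng} proved that the base is pseudo-Kobayashi hyperbolic. The existence of good minimal models for fibers with $\kappa(F)\ge 0$ has been announced in \cite{HJL}; we do not use it.

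The Viehweg--Zuo method produces a big subsheaf of a symmetric power of $\Omega^1_X(\log D)$, which gives the case $p=1$ of Theorem~\ref{thm:B}. Such a subsheaf gives no control over the tangent directions on which it vanishes. Theorem~\ref{thm:A} controls all directions at a general point.

Much more is known when $X\setminus D$ carries a variation of Hodge structure with generically immersive period map. Then $\Omega^1_X(\log D)$ is weakly positive and L-big \cite{Zuo,Bru,BC}, and Rapion \cite{Rap} has proved L-bigness for forms of higher degree. These are the results closest to ours. The families considered here need not satisfy a Torelli theorem.

Effective birationality \cite{HMX}, combined with \cite{PS}, shows that the conclusion of Theorem~\ref{thm:A} holds with some constant depending only on $d$. That constant is not explicit, and the birationality bound from which it is derived grows at least doubly exponentially with $d$ \cite{ETW}.

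\subsection{The question of Viehweg and Zuo}

Problem~1.5 of \cite{VZ} asks whether $\omega_X(D)$ is big, and also whether $\Omega^1_X(\log D)$ is weakly positive. A positive answer to the second question would allow any rational number $c>0$ in Theorem~\ref{thm:A}. By the example above, this would be optimal. We have neither proved nor disproved it in general. Theorem~\ref{thm:A} bounds its possible failure, and Theorem~\ref{thm:C} settles it for one class of fibers.

\subsection{Outline of the proof}

\begin{enumerate}
\item We choose a pluricanonical form on the generic fiber whose $L^{2/m}$-norm decays along a big divisor. Its $m$-th root is a section $\sigma$ of the first Hodge bundle of a cyclic covering.
\item Applying the Higgs field repeatedly to $\sigma$ produces a graded quotient algebra $\shR$ of $\Sym T_X(-\log D)$. It satisfies $\shR_1=T_X(-\log D)$, and $\shR_k=0$ for $k>n$.
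\item Every subsheaf of an exterior power of $\shR$ that is killed by the Higgs field has a big dual (Theorem~\ref{thm:R}).
\item For Theorem~\ref{thm:A}, we apply this to $\bigwedge^p\shR_1\otimes\det\shR_{\ge2}$, and bound $\det\shR_{\ge 2}$ by the theorem of Campana and P\u{a}un.
\item Theorem~\ref{thm:B} follows by examining $\shR$ when $n\le 3$. For Theorem~\ref{thm:C}, we use the double covering defined by the bicanonical form.
\end{enumerate}

\subsection{What is new}

The cyclic covering and the comparison of Higgs fields are due to Viehweg and Zuo \cite{VZ}. The negativity of kernels of Higgs fields is due to Zuo \cite{Zuo}. The generic injectivity in step (2), proved by a maximum principle, follows Deng \cite{Deng}. Taking determinants of Higgs subsheaves is a standard step in proofs of Arakelov inequalities.

The new point is to multiply an \emph{arbitrary} polyvector by the fixed determinant $\det\shR_{\ge2}$. This moves the whole bundle $\bigwedge^pT_X(-\log D)$ into the kernel of a Higgs field, at a cost that can be computed. To keep this cost explicit, we avoid the large fiber products used in \cite{PS} and work with Hodge structures of weight $n$. The positivity of $\sigma$ is then only fractional, so we record it by growth estimates for metrics.

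\section{Construction of Higgs bundles}

Throughout the paper, $f$ satisfies the hypotheses of Theorem~\ref{thm:A}. We write
\[
 \shT=T_X(-\log D),\qquad K=K_X+D .
\]
The letter $C$ in an estimate denotes a positive constant that may change from line to line. For a $\QQ$-divisor $B=\sum b_iB_i$, we put $|1_B|=\prod\|1_{B_i}\|^{b_i}$, where the canonical sections are measured in smooth metrics. A statement holds \emph{near a general point} of a prime divisor $P$ if it holds in an analytic neighborhood of each point of some dense Zariski open subset of $P$.

\subsection{The main result}

If $\shR$ is a quotient algebra of $\Sym\shT$, then $\shT$ acts on $\shR$ by multiplication. It acts on $\bigwedge^N\shR$ by the Leibniz rule.

\begin{theorem}\label{thm:R}
There is a torsion-free graded quotient algebra $\shR=\bigoplus_k\shR_k$ of $\Sym\shT$ with the following properties.
\begin{enumerate}
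\item[(a)] $\shR_0=\shO_X$ and $\shR_1=\shT$.
\item[(b)] $\rk\shR_k\le h^k(F,\bigwedge^kT_F)$. In particular, $\shR_k=0$ for $k>n$.
\item[(c)] If $N\ge1$ and $\shG\subseteq(\bigwedge^N\shR)^{\vee\vee}$ is a nonzero coherent subsheaf annihilated by $\shT$, then $\shG^\vee$ is big.
\end{enumerate}
\end{theorem}

The construction occupies this section, and the proof is completed in \S\ref{scn:proofR}.

\subsection{Choosing a pluricanonical form}

By a \emph{form of degree $m$} we mean a nonzero $m$-canonical form $s$ on the generic fiber of $f$. It defines a function
\[
 \mathbf N(s)(x)=\Bigl(\int_{Y_x}|s|^{2/m}\Bigr)^{1/2}
\]
on a dense Zariski open subset of $X$. This function does not depend on the birational model of the fibers.

We fix a weak semistable reduction \cite{AK}. It consists of a generically finite morphism $\tau\colon\Xt\to X$ from a smooth projective variety, of degree $g$ say, and a projective birational model $\ft\colon\Yt\to\Xt$ of the induced family. The morphism $\ft$ is flat and toroidal, its fibers are reduced, and the toroidal boundary of $\Yt$ is the preimage of that of $\Xt$. The variety $\Yt$ has rational Gorenstein singularities, which are therefore canonical.

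A form $\tilde s$ of degree $m$ for $\ft$ is a rational section of the torsion-free sheaf $\ft_*\omega_{\Yt/\Xt}^{\otimes m}$. As such it has a divisor $\dv\tilde s$ on $\Xt$. In the estimates below, $\Sigma$ is a sufficiently large effective divisor on $\Xt$, pulled back from $X$, and $\Lambda=1+\bigl|\log|1_\Sigma|\bigr|$.

\begin{lemma}\label{lem:norm}
Let $\tilde s$ be a form of degree $m$ for $\ft$, and put $B=\frac1m\dv\tilde s$.
\begin{enumerate}
\item[(a)] $\mathbf N(\tilde s)\le C\,|1_B|\,\Lambda^C$ on $\Xt\setminus\Sigma$.
\item[(b)] $\mathbf N(\tilde s)\ge C^{-1}|1_B|$ near a general point of any prime divisor of $\Xt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both assertions are local on $\Xt$. After dividing by a local equation, we may assume that $B=0$. Since $\ft$ is flat and $\Yt$ is normal, $\tilde s$ is then a regular section of $\omega_{\Yt/\Xt}^{\otimes m}$.

Locally analytically, $\ft$ is the product of a smooth morphism and a toric morphism $V\to\CC^k$, where the toric boundary of $V$ is the pullback of $\{t_1\cdots t_k=0\}$. In such a chart, $\omega_{\Yt/\Xt}$ is generated by the invariant volume form on the fibers of the map of tori, times a volume form in the smooth directions. No ray of the cone of $V$ maps to zero, so this cone maps properly to $\mathbb R^k$. Consequently, the part of the fiber over $t$ that lies in a given compact subset of $V$ has Haar measure $O\bigl((1+\sum|\log|t_i||)^n\bigr)$. As $\ft$ is proper, this proves (a).

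Let $Q$ be a prime divisor of $\Xt$. Since $\ft^*Q$ is reduced and $B=0$, there is a component of $\ft^*Q$ on which $\tilde s$ does not vanish identically. The morphism $\ft$ is smooth at a general point of that component. Integrating over a small neighborhood of such a point gives (b).
\end{proof}

\begin{definition}
A form $s$ for $f$ is \emph{admissible} if there is a big $\QQ$-divisor $B$ on $\Xt$ such that
\begin{equation}\label{eq:adm}
 \mathbf N(s)\circ\tau\le C\,|1_B|\,\Lambda^C\quad\text{on }\Xt\setminus\Sigma .
\end{equation}
\end{definition}

In that case, $A=\frac1g\tau_*B=\sum a_PP$ is a big $\QQ$-divisor on $X$. Let $P\subseteq X$ be a prime divisor with local equation $t$. Taking the geometric mean of \eqref{eq:adm} over the fibers of $\tau$, we find that near a general point of $P$,
\begin{equation}\label{eq:admX}
 \mathbf N(s)\le C\,|t|^{a_P}\bigl|\log|t|\bigr|^C .
\end{equation}

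\begin{lemma}\label{lem:exists}
Admissible forms exist.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{Kaw} and \cite[Theorem 3.5]{V2}, maximal variation and the existence of a good minimal model imply that $\ft_*\omega_{\Yt/\Xt}^{\otimes\nu}$ is big for some $\nu$. Let $H$ be an ample divisor on $X$. Some reflexive symmetric power of this sheaf, twisted by $-\tau^*H$, is generically generated. Multiplying pluricanonical forms, we obtain a form $\tilde s$ for $\ft$, of some degree $m$, with $\dv\tilde s\ge\tau^*H$.

The product of the $g$ conjugates of $\tilde s$ over $\CC(X)$ is a form $s$ of degree $gm$ for $f$. H\"older's inequality and Lemma~\ref{lem:norm}(a) give
\[
 \mathbf N(s)(x)\le\prod_{\tau(\tilde x)=x}\mathbf N(\tilde s)(\tilde x)^{1/g}\le C\,|1_H|^{1/m}\Lambda^C .
\]
Thus \eqref{eq:adm} holds with $B=\frac1m\tau^*H$.
\end{proof}

\subsection{Constructing the Higgs bundle}\label{scn:Higgs}

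Let $s$ be any form of degree $m$. We work over a dense Zariski open subset $X^\circ\subseteq X\setminus D$, which we shrink when necessary. The equation $z^m=s$ defines a reduced hypersurface in the total space of $\omega_{Y/X}$ over $X^\circ$. Let $Z$ be a $\mu_m$-equivariant projective resolution of it; $Z$ may be disconnected. Denote the induced morphisms by $\varphi\colon Z\to Y$ and $h\colon Z\to X^\circ$. We may assume that $h$ is smooth.

The polarizable variation of Hodge structure $R^nh_*\QQ$ gives a Higgs bundle
\[
 \shE=\bigoplus_{k=0}^n\shE_k,\qquad \shE_k=R^kh_*\Omega^{n-k}_{Z/X^\circ},\qquad
 \theta\colon\shE_k\to\Omega^1_{X^\circ}\otimes\shE_{k+1},
\]
which we endow with a Hodge metric. On forms of type $(n,0)$ and $(0,n)$, this is the $L^2$-metric. The tautological section $z$ of $\varphi^*\omega_{Y/X}$ defines a section $\sigma$ of $\shE_0$ with $\|\sigma\|^2=m\,\mathbf N(s)^2$. The operators $\theta_v$ commute, so we have an algebraic morphism
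\[
 \rho\colon\Sym\shT|_{X^\circ}\to\shE,\qquad v_1\cdots v_k\mapsto\theta_{v_1}\cdots\theta_{v_k}\sigma .
\]

Let $e$ be a holomorphic section of the Higgs bundle of any polarized variation of Hodge structure. Griffiths' curvature formula shows that, wherever $e\ne0$,
\begin{equation}\label{eq:curv}
 \partial_v\bar\partial_{\bar v}\log\|e\|^2\ge-\|\theta_ve\|^2/\|e\|^2 .
\end{equation}

We recall the comparison of Viehweg and Zuo. On $X\setminus D$, put
\[
 \shF_k=R^kf_*\bigl(\Omega^{n-k}_{Y/X}\otimes\omega_{Y/X}^{-1}\bigr)=R^kf_*\textstyle\bigwedge^kT_{Y/X}.
\]
Tensor the exact sequence of vector bundles
\[
 0\to f^*\Omega^1_X\otimes\Omega^{j-1}_{Y/X}\to\Omega^j_Y\big/\bigl(f^*\Omega^2_X\wedge\Omega^{j-2}_Y\bigr)\to\Omega^j_{Y/X}\to0
\]
with $\omega_{Y/X}^{-1}$. For $j=n-k$, the connecting map is a morphism $\psi\colon\shF_k\to\Omega^1_X\otimes\shF_{k+1}$, defined on all of $X\setminus D$.

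Multiplication by $z$, followed by pullback of forms, maps the pullback of the twisted sequence to the analogous untwisted sequence for $h$. The connecting map of the latter is $\theta$, up to a sign that plays no role \cite{Katz}. We thus get morphisms $\iota\colon\shF_k|_{X^\circ}\to\shE_k$ with $\iota(1)=\sigma$ and $\iota\psi=\theta\iota$. Therefore
\begin{equation}\label{eq:factor}
 \rho(v_1\cdots v_k)=\iota\bigl(\psi_{v_1}\cdots\psi_{v_k}1\bigr).
\end{equation}

\subsection{Additional properties}

The first property is that $\rho$ has no poles along the extra degeneration locus of $h$, and at most logarithmic poles along $D$.

\begin{proposition}\label{prop:growth}
Let $P\subseteq X$ be a prime divisor with local equation $t$. Near a general point of $P$, every local section $\xi$ of $\Sym^k\shT$ satisfies
\[
 \|\rho(\xi)\|\le C\,\mathbf N(s)\,\bigl|\log|t|\bigr|^C .
\]
\end{proposition}

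\begin{proof}
Suppose first that $P\subseteq D$. A general point of $P$ has a neighborhood that meets $X^\circ$ in $\Delta^*\times\Delta^{d-1}$. Near that point, local sections of $\shT$ have bounded length in the Poincar\'e metric. Period maps are distance decreasing up to a constant \cite[\S3]{Sch}, so the corresponding operators $\theta_v$ are bounded. Hence $\|\rho(\xi)\|\le C\|\sigma\|$.

Now suppose that $P\not\subseteq D$. On a Zariski neighborhood $W$ of the generic point of $P$, write $s=t^es'$, where $s'$ is a regular section of $\omega_{Y/X}^{\otimes m}$ that does not vanish identically on $f^{-1}(P)$. Since $f$ is smooth over $W$, we have $\mathbf N(s)\ge C^{-1}|t|^{e/m}$ near a general point of $P$.

Extend $Z$ to a projective family over $W$ that maps to $Y$, and apply semistable reduction at the generic point of $P$ \cite{KKMS}. After shrinking $W$, we obtain a finite covering $W'\to W$, \'etale outside $P$, on which $t$ has an $m$-th root. The pullback of $h$ extends to a projective semistable family $h'\colon Z'\to W'$ with a morphism $\varphi'\colon Z'\to Y$.

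The section $z'=t^{-e/m}z$ satisfies $(z')^m=\varphi'^*s'$, so it is regular on the smooth variety $Z'$. It therefore defines morphisms
\[
 \varphi'^*\bigl(\Omega^{n-k}_{Y/X}\otimes\omega^{-1}_{Y/X}\bigr)\to\Omega^{n-k}_{Z'/W'}(\log),
\]
where the logarithmic poles lie along the preimage of $P$. It follows that $t^{-e/m}\iota$ sends local sections of $\shF_k$ to sections of $R^kh'_*\Omega^{n-k}_{Z'/W'}(\log)$.

By \cite{Ste}, these sheaves are the graded pieces of the canonical extension of the variation of Hodge structure, whose local monodromy is unipotent. Their sections have Hodge norm $O(|\log|t||^C)$ by \cite{Sch,CKS}. The map $\psi$ is regular along $P$, so \eqref{eq:factor} gives $\|\rho(\xi)\|\le C|t|^{e/m}|\log|t||^C$. Together with the lower bound for $\mathbf N(s)$, this is the required estimate.
\end{proof}

\begin{proposition}\label{prop:inj}
If $s$ is admissible, then $\rho\colon\shT|_{X^\circ}\to\shE_1$ is generically injective.
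\end{proposition}

\begin{proof}
Let $B$ be as in \eqref{eq:adm}. Since $B$ is big, there are an integer $k\ge1$, a rational function $\gamma$, and an effective ample divisor $H$ on $\Xt$ with $kB+\dv\gamma\ge H$. Give $\shO(H)$ a metric of positive curvature $\omega$. Enlarge $\Sigma$ so that it contains $H$ and the support of $\dv\gamma$, and so that $\tau$ maps $\Xt\setminus\Sigma$ into $X^\circ$ and is \'etale there.

For $\varepsilon>0$, consider on $\Xt\setminus\Sigma$ the function
\[
 u=\log\|\sigma\|^2\circ\tau+\frac1k\log\frac{|\gamma|^2}{|1_H|^2}+\varepsilon\log|1_\Sigma|^2 .
\]
By \eqref{eq:adm}, it tends to $-\infty$ along $\Sigma$, so it attains a maximum. Choose $\varepsilon$ so small that the complex Hessian of the last two terms together is at least $\omega/2k$. At the maximum, \eqref{eq:curv} gives
\[
 \|\theta_v\sigma\|^2/\|\sigma\|^2\ge|v|_\omega^2/2k
\]
for all tangent vectors $v$. So $\rho$ is injective on $\shT$ at one point, and hence generically.
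\end{proof}

\section{Positivity for Higgs bundles}

\subsection{Background on weak positivity}\label{scn:WP}

Let $\shG$ be a torsion-free coherent sheaf on $X$, and let $H$ be an ample divisor. Write $\hat S^k\shG$ for the reflexive hull of $\Sym^k\shG$. The sheaf $\shG$ is \emph{weakly positive} if there is a dense Zariski open set $U$ such that, for every $\alpha>0$, the sheaf $\hat S^{\alpha\beta}\shG\otimes\shO(\beta H)$ is globally generated over $U$ for some $\beta>0$. It is \emph{big} if $\hat S^k\shG\otimes\shO(-H)$ is weakly positive for some $k>0$. This is equivalent to asking that $\hat S^k\shG\otimes\shO(-H)$ be generically generated for some $k>0$; see \cite{V1} and \cite[Lemma 3.6]{V2}.

Symmetric powers of a big sheaf are big. So is the tensor product of a big sheaf with a pseudo-effective line bundle. We also need two theorems.

\begin{theorem}[P\u{a}un--Takayama {\cite[Theorem 2.5.2]{PT}}]\label{thm:PT}
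Suppose that $\shG$ carries, on its locally free locus, a singular Hermitian metric that is Griffiths semipositive and is smooth on a dense Zariski open set. Then $\shG$ is weakly positive.
\end{theorem}

The cited theorem gives generation at each point where the metric is smooth. Noetherian induction then yields a single $\beta$ for the whole open set.

\begin{theorem}[Campana--P\u{a}un \cite{CP}]\label{thm:CP}
If $K_X+D$ is pseudo-effective, then every torsion-free quotient of $\Omega^1_X(\log D)^{\otimes N}$ has pseudo-effective determinant. Equivalently, $-c_1(\shG)$ is pseudo-effective for every coherent subsheaf $\shG\subseteq\shT^{\otimes N}$.
\end{theorem}

The hypothesis holds in our situation, by \cite[Theorem A]{PS}.

\subsection{Kernels of Higgs fields}

We use the following standard extension property. Let $u$ be plurisubharmonic outside a divisor. Suppose that near a general point of each component $\{t=0\}$ of the divisor, one has $u\le C\log|\log|t||+C$. Then $u$ extends to a plurisubharmonic function everywhere. Indeed, near such a point $u+\varepsilon\log|t|$ extends for every $\varepsilon>0$. The maximum principle on transversal discs then shows that $u$ is bounded above there. What remains has codimension at least two and is removable.

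\begin{proposition}\label{prop:kernel}
Let $(\shE',\theta)$ be the Higgs bundle of a polarized variation of Hodge structure on $X^\circ$. Let $\shG\neq0$ be a torsion-free sheaf on $X$ that is locally free on $X^\circ$. Let $j\colon\shG|_{X^\circ}\to\shE'$ be a fiberwise injective holomorphic map with $\theta\circ j=0$. Suppose that $A=\sum a_PP$ is a $\QQ$-divisor such that, near a general point of each prime divisor $P=\{t=0\}$, all local sections $e$ of $\shG$ satisfy
\[
 \|j(e)\|\le C|t|^{a_P}\bigl|\log|t|\bigr|^C .
\]
If $A=0$, then $\shG^\vee$ is weakly positive. If $A$ is big, then $\shG^\vee$ is big.
\end{proposition}

\begin{proof}
Suppose that $A=0$. For every local holomorphic section $e$ of $\shG$, the function $\log\|j(e)\|$ is plurisubharmonic on $X^\circ$ by \eqref{eq:curv}. It extends across $X\setminus X^\circ$ by the property above. So $\|j(\cdot)\|$ is a Griffiths seminegative singular metric on the locally free locus of $\shG$. Theorem~\ref{thm:PT} applies to the dual metric.

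Suppose that $A$ is big. Choose $k\ge 1$, a rational function $\gamma$, and an effective ample divisor $H$ with $kA+\dv\gamma\ge H$. Remove $H$ and the support of $\dv\gamma$ from $X^\circ$. Then
\[
 \gamma\cdot\Sym^kj\colon\bigl(\hat S^k\shG\otimes\shO(H)\bigr)\big|_{X^\circ}\to\Sym^k\shE'
\]
satisfies the hypotheses with the zero divisor. Hence $\hat S^k(\shG^\vee)\otimes\shO(-H)$ is weakly positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:R}}\label{scn:proofR}

Choose an admissible form $s$, using Lemma~\ref{lem:exists}. Let $\mathscr I_k\subseteq\Sym^k\shT$ be the saturated subsheaf that agrees with $\ker\rho$ at the generic point. These subsheaves form an ideal, and we put $\shR_k=\Sym^k\shT/\mathscr I_k$. Property (a) follows from Proposition~\ref{prop:inj}, and (b) follows from \eqref{eq:factor}.

Let $\shG$ be as in (c). After shrinking $X^\circ$, the map $\bigwedge^N\rho$ embeds $\shG|_{X^\circ}$ as a subbundle of $\bigwedge^N\shE$. This map carries the action of $\shT$ to the Higgs field, so the subbundle is killed by the Higgs field.

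Near a general point of a prime divisor, $\shR$ is locally free and its sections lift to $\Sym\shT$. By Proposition~\ref{prop:growth} and \eqref{eq:admX}, the growth condition of Proposition~\ref{prop:kernel} therefore holds for the big divisor $NA$. Hence $\shG^\vee$ is big. \qed

\section{Families of varieties}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\shR$ be as in Theorem~\ref{thm:R}. Put $r_k=\rk\shR_k$, $r=\sum_{k\ge2}r_k$, and $L=(\det\shR_{\ge2})^{-1}$. The wedge product gives an inclusion
\[
 \textstyle\bigwedge^p\shT\otimes L^{-1}=\bigwedge^p\shR_1\otimes\det\shR_{\ge2}\;\subseteq\;\bigl(\bigwedge^{p+r}\shR\bigr)^{\vee\vee}.
\]
We claim that this subsheaf is annihilated by $\shT$. It suffices to check this at the generic point. Let $\delta$ generate $\det\shR_{\ge2}$ there, and let $v,w_1,\dots,w_p\in\shT$. Multiplication by $v$ is a nilpotent endomorphism of $\shR_{\ge2}$. It has trace zero, so $v\cdot\delta=0$. Each product $vw_i$ lies in $\shR_2$, so $vw_i\wedge\delta=0$. By the Leibniz rule, $v$ kills $w_1\wedge\dots\wedge w_p\wedge\delta$.

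Theorem~\ref{thm:R}(c) now shows that
\begin{equation}\label{eq:L}
 \Omega^p_X(\log D)\otimes L\ \text{ is big.}
\end{equation}
It remains to prove that $cK-c_1(L)$ is pseudo-effective. Write $\alpha\le\beta$ if $\beta-\alpha$ is pseudo-effective. We bound $-c_1(\shR_k)$ in two ways.

First, $\mathscr I_k\subseteq\Sym^k\shT\subseteq\shT^{\otimes k}$, so $c_1(\mathscr I_k)\le0$ by Theorem~\ref{thm:CP}. Therefore
\[
 -c_1(\shR_k)=-c_1(\Sym^k\shT)+c_1(\mathscr I_k)\le\tbinom{d+k-1}{d}K .
\]

Second, $\Omega^1_X(\log D)\otimes\shO(-K)\simeq\bigwedge^{d-1}\shT$. The inclusion $\shR_k^\vee\subseteq\Omega^1_X(\log D)^{\otimes k}$ thus gives $\shR_k^\vee\otimes\shO(-kK)\subseteq\shT^{\otimes k(d-1)}$. By Theorem~\ref{thm:CP} and Theorem~\ref{thm:R}(b),
\[
 -c_1(\shR_k)\le kr_kK\le k\,h^k\bigl(F,\textstyle\bigwedge^kT_F\bigr)K .
\]
Taking the better bound for each $2\le k\le n$ and adding, we get $c_1(L)\le cK$.
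\end{proof}

\subsection{Forms of small degree}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $k\le n$ be the largest integer with $\shR_k\ne0$. The sheaf $\shR_k$ is annihilated by $\shT$, so
\[
 \shQ=\shR_k^\vee\subseteq\Sym^k\Omega^1_X(\log D)
\]
is big. This settles the case $p=1$. If $k=1$, then $L=\shO_X$, and \eqref{eq:L} settles every $p$. We are left with the cases $p=2$, $k\in\{2,3\}$ and $p=3$, $k=2$. At the geometric generic point of $X$, we view $\shQ$ as a linear system of forms of degree $k$ on $\shT$.

Let $\pi\colon\GG\to X$ be the Grassmann bundle of $p$-planes in $\shT$, with tautological subbundle $S$. Fix an ample divisor $H$ on $X$. Call a line bundle $M$ on $\GG$ \emph{positive} if $M^{\otimes a}\otimes\pi^*\shO(-H)$ has a nonzero section for some $a>0$. The sheaf $\pi_*(\det S)^{-a}$ is a direct summand of $\Sym^a\Omega^p_X(\log D)$. It is therefore enough to prove that $(\det S)^{-1}$ is positive.

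Products and roots of positive line bundles are positive. We may ignore closed subsets of $\GG$ of codimension at least two. By the definition of bigness, $M$ is positive if it receives a nonzero map from the pullback of a big sheaf. By Theorem~\ref{thm:R}(c), this happens whenever there is a nonzero map
\begin{equation}\label{eq:crit}
 M^{-1}\to\pi^*\textstyle\bigwedge^N\shR\quad\text{whose image is annihilated by }\shT .
\end{equation}

\medskip\noindent
\textbf{The case $p=2$.}
Suppose that the general member of $\shQ$ is reduced. Its restriction to a general plane then has nonzero discriminant. This gives a nonzero map $\pi^*\Sym^{2k-2}\shQ\to(\det S)^{-k(k-1)}$, and we are done.

Otherwise, Bertini's theorem and the inequality $k\le3$ show that all members of $\shQ$ are divisible by $\ell^a$, for a linear form $\ell$ and some $a\ge2$. Take $a$ maximal. The hyperplane $\ell=0$ is unique, so it is defined over $\CC(X)$. It determines a saturated subsheaf $\shK\subseteq\shT$ of corank one. Put $V=\pi^*(\shT/\shK)$. Outside codimension two, there is an exact sequence
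\[
 0\to W\to S\to V\to0
\]
with $W=S\cap\pi^*\shK$ a line bundle. Let $w$ be a local generator of $W$, and let $v\in S$ lift a local generator of $V$. At a general point of $\GG$, the vector $w$ spans a general line in $\shK$.

By the choice of $a$, we have $\shK^{k-a+1}\shT^{a-1}=0$ and $w^{k-a}v^a\ne0$ in $\shR_k$. The element $w^{k-a}v^a$ is thus independent of the lift $v$, and it is annihilated by $\shT$. By \eqref{eq:crit},
\[
 W^{-(k-a)}\otimes V^{-a}\ \text{ is positive.}
\]

Next, let $b$ be maximal with $\shK^b\ne0$ in $\shR$. We have $b\ge1$, because $\shR_1=\shT$. Let $i\ge0$ be maximal with $\shK^bv^i\ne0$. Since $b$-th powers span $\shK^b$, we have $w^bv^i\neq0$ for general $w$. Consider
\[
 w^b\wedge w^bv\wedge\dots\wedge w^bv^i .
\]
Its factors are nonzero and have different degrees, so it is nonzero. As $\shK^{b+1}=0$, it is independent of the lift $v$ and is annihilated by $\shK$. It is annihilated by $v$ as well, since $v$ sends each factor to the next one and kills the last. It defines a map from $W^{b(i+1)}\otimes V^{i(i+1)/2}$ as in \eqref{eq:crit}, so
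\[
 W^{-2b}\otimes V^{-i}\ \text{ is positive.}
\]
Now $k-a<a$, whereas $i\le3-b\le2b$. The vector $(1,1)$ therefore lies in the cone spanned by $(k-a,a)$ and $(2b,i)$. Hence $(\det S)^{-1}=W^{-1}\otimes V^{-1}$ is positive.

\medskip\noindent
\textbf{The case $p=3$, $k=2$.}
Suppose that the general quadric in $\shQ$ has rank at least three. Its restriction to a general $3$-plane is then nondegenerate. The determinant gives a nonzero map $\pi^*\Sym^3\shQ\to(\det S)^{-2}$, and we are done. So assume that all members of $\shQ$ have rank at most two. Let $\shK_0=\{w\in\shT: w\shT=0\}$ be their common radical, and put $e=\rk(\shT/\shK_0)\geq 1$.

Suppose that $e\le2$. A linear space of quadrics consisting of squares has dimension at most one. Hence the general member of $\shQ$ is nondegenerate on $\shT/\shK_0$. Taking its determinant shows that $\pi^*\det(\shT/\shK_0)^{-1}$ is positive. Outside codimension two, $S$ maps onto $\pi^*(\shT/\shK_0)$, with a kernel $W$ of rank $3-e\ge1$. This kernel is annihilated by $\shT$, so $(\det W)^{-1}$ is positive by \eqref{eq:crit}. The product of these two line bundles is $(\det S)^{-1}$.

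Suppose that $e\ge3$. By Bertini's theorem, a linear system of reducible quadrics either has a fixed component or is composed with a pencil of hyperplanes. The second possibility forces $e\le2$, and so does $\rk\shQ=1$. Thus the fixed part of $\shQ$ is a single hyperplane $\shK\subseteq\shT$, and $\shK^2=0$ in $\shR$.

Define $V$, $W$ and $v$ as in the case $p=2$. Now $W$ is a general plane in $\shK$; let $w_1,w_2$ be a local basis. The kernel of multiplication by $v$ on $\shK$ lies in $\shK_0$, so this map has rank at least $e-1\ge2$. Hence
\[
 w_1\wedge w_2\wedge w_1v\wedge w_2v\ne0 .
\]
This element is independent of the lift $v$ and is annihilated by $\shT$. It defines a map from $(\det W\otimes V)^2=(\det S)^2$ as in \eqref{eq:crit}, which finishes the proof.
\end{proof}

\subsection{Surfaces with at most one bicanonical form}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Serre duality, $h^2(F,\bigwedge^2T_F)=P_2(F)$. If this number is zero, Theorem~\ref{thm:A} applies with $c=0$. So assume that $P_2(F)=1$, and let $s_2$ be a form of degree two.

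\medskip\noindent
\textbf{Step 1.}
Let $s$ be a form of degree $m$ such that
\[
 I(s)=\int_{Y_x}|s_2|^2\,|s|^{-2/m}
\]
is finite for general $x$. Apply the construction of \S\ref{scn:Higgs} to $s$, and let $\chi$ be the character by which $\mu_m$ acts on $\sigma$. We determine the eigenbundle $\shE_2^\chi$.

The quotient $\eta=s_2/z$ is a rational $2$-form on $Z_x$ with character $\chi^{-1}$. Its squared $L^2$-norm is $m\,I(s)$, so it is holomorphic. Conversely, let $\eta'$ be a holomorphic $2$-form on $Z_x$ with character $\chi^{-1}$. Then $z\eta'$ descends to a rational bicanonical form $\beta$ on $Y_x$ with $\int|\beta|^2|s|^{-2/m}<\infty$. This forces $\beta$ to be holomorphic, hence a multiple of $s_2$.

After shrinking $X^\circ$, the eigenbundle $\shE_0^{\chi^{-1}}$ is therefore a line bundle generated by $\eta$. Its dual under cup product is $\shE_2^\chi$. So $\shE_2^\chi$ is generated by a holomorphic section $\delta$ with
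\begin{equation}\label{eq:delta}
 \|\delta\|=\text{const}\cdot I(s)^{-1/2},\qquad\theta\delta=0 .
\end{equation}

\medskip\noindent
\textbf{Step 2.}
We show that $s_2$ is admissible. View $s_2$ as a form for $\ft$, and put $B=\frac12\dv s_2$. By Lemma~\ref{lem:norm}(a), it suffices to prove that $B$ is big.

Let $s_0$ be an admissible form of degree $m_0$, with big divisor $B_0$ as in \eqref{eq:adm}. Put $s=s_2^{\,j}s_0$ and $\varepsilon=m_0/(2j+m_0)$. Then
\[
 I(s)=\int_{Y_x}|s_2|^{1+\varepsilon}\,|s_0|^{-2\varepsilon/m_0},
\]
which is finite on the general fiber when $j$ is large. H\"older's inequality gives
\[
 \mathbf N(s_2)^{2(1+\varepsilon)}\le I(s)\cdot\mathbf N(s_0)^{2\varepsilon}.
\]
Let $\delta$ be the section attached to $s$ in Step~1, and put $G=(1+\varepsilon)B-\varepsilon B_0$. Combining the last inequality with \eqref{eq:delta}, with Lemma~\ref{lem:norm}(b) for $s_2$, and with \eqref{eq:adm} for $s_0$, we get
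\[
 (\|\delta\|\circ\tau)\cdot|1_G|\le C\Lambda^C
\]
near a general point of every prime divisor of $\Xt$.

By \eqref{eq:curv}, $\log\|\delta\|$ is plurisubharmonic. Write $G=\sum g_i\{t_i=0\}$ locally. The functions $\log\|\delta\|\circ\tau+\sum g_i\log|t_i|$ then extend to plurisubharmonic functions. They are the local weights of a semipositive singular metric on $G$. Thus $G$ is pseudo-effective, and $B$ is big.

\medskip\noindent
\textbf{Step 3.}
Now apply Step~1 to $s=s_2$. Here $I(s_2)=\mathbf N(s_2)^2$, so $\|\delta\|$ is a constant multiple of $\mathbf N(s_2)^{-1}$. Consider the map
\[
 j_p\colon\textstyle\bigwedge^p\shT|_{X^\circ}\to\bigwedge^{p+1}\shE,\qquad
 w_1\wedge\dots\wedge w_p\mapsto\rho(w_1)\wedge\dots\wedge\rho(w_p)\wedge\delta .
\]
By Step~2 and Proposition~\ref{prop:inj}, it is fiberwise injective after shrinking $X^\circ$. Each $\theta_v\rho(w_i)$ lies in $\shE_2^\chi$, so it is a multiple of $\delta$. Hence $\theta\circ j_p=0$.

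Near a general point of any prime divisor of $X$, Proposition~\ref{prop:growth} gives
\[
 \|j_p(w_1\wedge\dots\wedge w_p)\|\le C\,\mathbf N(s_2)^{p-1}\bigl|\log|t|\bigr|^C
\]
for local sections $w_i$ of $\shT$. By \eqref{eq:admX}, Proposition~\ref{prop:kernel} applies with the divisor $(p-1)A$, where $A=\frac1g\tau_*B$. This divisor is zero for $p=1$ and big for $p\ge2$, which proves both assertions.
\end{proof}

\begin{thebibliography}{KKMS73}

\bibitem[AK00]{AK} D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem[Bru18]{Bru} Y.~Brunebarbe, \emph{Symmetric differentials and variations of Hodge structures}, J. Reine Angew. Math. \textbf{743} (2018), 133--161.

\bibitem[BC20]{BC} Y.~Brunebarbe and B.~Cadorel, \emph{Hyperbolicity of varieties supporting a variation of Hodge structure}, Int. Math. Res. Not. (2020), 1601--1609.

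\bibitem[CP19]{CP} F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

\bibitem[CZ26]{CZ} S.~Casalaina-Martin and S.~Zhjeqi, \emph{Moduli spaces of varieties of general type are naturally of log general type}, arXiv:2608.01441.

\bibitem[CKS86]{CKS} E.~Cattani, A.~Kaplan, and W.~Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. \textbf{123} (1986), 457--535.

\bibitem[Den22]{Deng} Y.~Deng, \emph{On the hyperbolicity of base spaces for maximally variational families of smooth projective varieties}, with an appendix by D.~Abramovich, J. Eur. Math. Soc. \textbf{24} (2022); arXiv:1806.01666.

\bibitem[ETW23]{ETW} L.~Esser, B.~Totaro, and C.~Wang, \emph{Varieties of general type with doubly exponential asymptotics}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023), 288--309.

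\bibitem[HMX14]{HMX} C.~Hacon, J.~McKernan, and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem[HJL26]{HJL} Z.~Hu, Y.~Ji, and K.~Liu, \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

\bibitem[Kat72]{Katz} N.~Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[Kaw85]{Kaw} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985), 1--46.

\bibitem[KKMS73]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[Ope26]{OAI} OpenAI, \emph{Logarithmic Kodaira dimension and whole-fiber variation}, preprint, 2026, github.com/openai/math.

\bibitem[PT18]{PT} M.~P\u{a}un and S.~Takayama, \emph{Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. \textbf{27} (2018), 211--272.

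\bibitem[PS17]{PS} M.~Popa and C.~Schnell, \emph{Viehweg's hyperbolicity conjecture for families with maximal variation}, Invent. Math. \textbf{208} (2017), 677--713.

\bibitem[Rap26]{Rap} \'E.~Rapion, \emph{Intermediate hyperbolicity of varieties supporting a variation of Hodge structure}, arXiv:2608.22682.

\bibitem[Sch73]{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Ste76]{Ste} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976), 229--257.

\bibitem[Taj20]{Taji} B.~Taji, \emph{Birational geometry of smooth families of varieties admitting good minimal models}, arXiv:2005.01025.

\bibitem[Vie83a]{V1} E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1} (1983), 329--353.

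\bibitem[Vie83b]{V2} E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension II: the local Torelli map}, Progr. Math. \textbf{39}, Birkh\"auser, 1983, 567--589.

\bibitem[VZ02]{VZ} E.~Viehweg and K.~Zuo, \emph{Base spaces of non-isotrivial families of smooth minimal models}, Complex geometry (G\"ottingen, 2000), Springer, 2002, 279--328.

\bibitem[WW23]{WW} C.~Wei and L.~Wu, \emph{Hyperbolicity for log smooth families with maximal variation}, Int. Math. Res. Not. (2023), 708--743.

\bibitem[Zuo00]{Zuo} K.~Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. \textbf{4} (2000), 279--301.

\end{thebibliography}

\end{document}
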